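\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Init}{S_{\mathrm{init}}}
\newcommand{\half}{\frac{1}{2}}

\title{Robust Interactive Learning by Counting Confirmations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the interactive learning framework of Emamjomeh-Zadeh and Kempe, a learner
proposes models, and a user confirms or corrects each proposal. Each response is
truthful with probability $p > \half$ and adversarial otherwise. Their main
theorem bounds the expected number of proposals needed to identify the target
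among $N_0$ candidates.

We give a short proof of this bound, under the same hypotheses and with smaller
lower-order terms. Earlier proofs work hardest when a single model carries most
of the weight in a multiplicative weights algorithm. We remove this case by
letting only corrections change the weights. Confirmations go to a counter for
the proposed model, and the learner stops when a counter reaches a threshold.
The analysis consists of two one-round calculations of an expectation, and uses
no stages, amortization, or concentration bounds.
\end{abstract}

\section{Introduction} \label{sec:introduction}

A system that learns a person's preferred ranking, clustering, or classifier
often has only one source of information: it shows its current guess, and the
person reacts. Each such interaction is costly, and some of the reactions are
wrong. One would therefore like to know how few interactions suffice.

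Building on the work of Angluin~\cite{angluin} and
Littlestone~\cite{littlestone}, Emamjomeh-Zadeh and Kempe~\cite{EK} treated
these tasks together as search problems in a graph of \emph{models}. The user
either \emph{confirms} the proposed model or \emph{corrects} it by naming a
neighbor, and responds truthfully with probability $p > \half$. Suppose that the
learner can always find a proposal for which no correction is consistent with
more than a $\beta$ fraction of the (weighted) candidates. The main theorem of
\cite{EK}, Theorem~2.4 in the arXiv version, says that one of $N_0$ candidates
can then be identified with probability at least $1-\delta$ using
\begin{equation} \label{eq:original}
\frac{1-\delta}{\log(1/\tau) - H(p)} \log N_0
+ o(\log N_0) + O(\log^2(1/\delta))
\end{equation}
queries in expectation, provided that the denominator is
positive.\footnote{Logarithms are binary. We regard $p$ and $\beta$ as fixed,
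so constants in asymptotic notation may depend on them.}
Here, $\tau = \beta p + (1-\beta)(1-p)$, and $H$ is the binary entropy function.

The method is to give each candidate a weight, and to multiply it by $p$ or
$1-p$ according to whether the candidate agrees with the latest response. A
correction then shrinks the total weight by a factor $\tau$. A confirmation may
fail to do so, because the proposed model may be \emph{heavy}, i.e., hold most
of the weight. Earlier proofs deal with heavy models in three ways:

\begin{itemize}
\item Emamjomeh-Zadeh, Kempe, and Singhal~\cite{EKS}, and then \cite{EK},
collect them in a shortlist. A second stage reduces the shortlist, and a third
stage tests the survivors by majority vote.

\item Dereniowski, Tiegel, Uzna\'nski, and Wolleb-Graf~\cite{DTUW} need only one
stage. They cut the run into intervals during which one model is heavy, reorder
the responses in each interval to pair confirmations with corrections, and
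finish with a tail bound. A similar amortization gives an $O(\log N_0)$ bound
for $\beta$ slightly above $\half$~\cite{DLU20}.

\item Dereniowski, {\L}ukasiewicz, and Uzna\'nski~\cite{DLU25} give the simplest
previous analysis known to us. They track the total weight outside the heaviest
model, whose identity can change over time, and interpret responses differently
when the proposal is heavy. For undirected graphs and exact medians
($\beta = \half$), they obtain
$(\log N_0 + O(\log\log N_0) + O(\log(1/\delta)))/(1-H(p))$ expected queries.
\end{itemize}

The contribution of this note is a proof of \eqref{eq:original}, for all
admissible $\beta$, in which heavy models play no role. We leave the weights
unchanged after a confirmation, so the bound on the total weight holds in every
round. Separately, we count confirmations minus corrections for each proposed
model, and return the first model whose count reaches a threshold. The proof
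then rests on two observations:

\begin{enumerate}
\item In every round, the target gains in expectation: in weight if another
model is proposed, and in count if the target itself is proposed. This bounds
the number of queries (Lemma~\ref{lem:queries}).
\item The count of any other model drifts downward. This bounds the error
probability (Lemma~\ref{lem:error}).
\end{enumerate}

The ingredients have a long history. The weights and the choice of proposals
come from \cite{EKS,EK}, and updating only after mistakes is familiar from
online learning~\cite{littlestone}. Each counter is a one-sided version of
Wald's sequential test~\cite{wald}; such random walks verify answers in noisy
search in \cite{FRPU,GX}. The factor $1-\delta$ is obtained by giving up at
random, an idea of Ben-Or and Hassidim~\cite{BH}. What we have not seen before
is the use of counters in place of the weight update for confirmations, and the
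resulting one-round analysis.

\section{Learning Framework} \label{sec:framework}

We recall the setting of \cite{EK}. There is a finite set $\Sigma$ of models,
and the unknown target $s^*$ belongs to a given set $\Init \subseteq \Sigma$ of
size $N_0 \geq 2$. In each round, the learner queries a model $s \in \Sigma$ and
receives a response $s'$. We call the response a \emph{confirmation} if
$s' = s$, and a \emph{correction} otherwise.

\begin{definition}[Feedback \cite{EK}] \label{def:feedback}
Let $G$ be a directed or undirected graph on $\Sigma$ with positive edge
lengths. For an edge $(s,s')$ with $s' \neq s$, let $N(s,s')$ be the set of
models $x$ such that some shortest path from $s$ to $x$ passes through $s'$.
For all other pairs $s' \neq s$, let $N(s,s') = \emptyset$. A truthful response
to $s = s^*$ is a confirmation. A truthful response to $s \neq s^*$ is a
correction $s'$ with $s^* \in N(s,s')$.
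\end{definition}

Conditioned on the past and on the current query, each response is truthful with
probability at least $p$, where $\half < p < 1$.\footnote{The case $p=1$ needs
no new argument. Discard the candidates that contradict a correction, and stop
at the first confirmation. This takes at most $1 + \log_{1/\beta} N_0$ queries,
and skipping the whole run with probability $\delta$ gives \eqref{eq:original}.}
Subject to this condition, an adaptive adversary chooses all responses,
including the truthful ones.

\subsection{Algorithm and Guarantees}

For non-negative weights $\mu$ on $\Sigma$, write
$\mu(A) = \sum_{x \in A} \mu(x)$. The quality of a query $s$ is measured by
\[
\Phi_\mu(s) := \max_{s' \neq s} \frac{\mu(N(s,s'))}{\mu(\Sigma)}.
\]
Fix $\beta \in [\half,1)$ and $\tau = \beta p + (1-\beta)(1-p)$, and let
$H(p) = -p \log p - (1-p)\log(1-p)$. We abbreviate
\[
\gamma := \frac{p}{1-p}, \qquad
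I := \log(1/\tau) - H(p), \qquad
a := \frac{p \log \gamma}{2p-1}, \qquad
B(k) := \frac{\log N_0 + ak}{I}.
\]
Because $1 + \beta(\gamma-1) = \tau/(1-p)$, we can also write
\begin{equation} \label{eq:rate}
I = p \log \gamma - \log\bigl(1 + \beta(\gamma-1)\bigr).
\end{equation}

Algorithm~\ref{algo:count} is the learning loop. Algorithm~\ref{algo:main} only
selects its threshold and decides whether to run it.

\begin{algorithm}[ht]
\caption{\textsc{Count Confirmations} $(\Init, k)$} \label{algo:count}
\begin{algorithmic}[1]
\STATE Give weight $\mu(s) = 1$ to the models in $\Init$, and weight $0$ to all others.
\STATE Give every model a counter $c(s) = 0$.
\WHILE{all counters are less than $k$}
  \STATE Choose a model $s$ with $\Phi_\mu(s) \leq \beta$. Query it, and let $s'$ be the response. \label{line:query}
  \IF{$s' = s$}
    \STATE Increase $c(s)$ by $1$.
  \ELSE
    \STATE Decrease $c(s)$ by $1$, and multiply the weights of all models in $N(s,s')$ by $\gamma$.
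  \ENDIF
\ENDWHILE
\RETURN the model whose counter is $k$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Learning with Error Probability} $\delta$} \label{algo:main}
\begin{algorithmic}[1]
\STATE Let $k$ be the least positive integer with $\gamma^k \geq B(k)^2/\delta$.
\STATE With probability $1 - \delta + \delta/B(k)$, return the output of
Algorithm~\ref{algo:count}. Otherwise, report failure.
\end{algorithmic}
\end{algorithm}

\begin{theorem} \label{thm:main}
Let $\beta \in [\half,1)$ and $\delta \in (0,1)$. Suppose that
$\log(1/\tau) > H(p)$, and that every model chosen in Line~\ref{line:query} of
Algorithm~\ref{algo:count} satisfies $\Phi_\mu(s) \leq \beta$. Then
Algorithm~\ref{algo:main} returns $s^*$ with probability at least $1-\delta$,
and its expected number of queries is at most
\[
\frac{1-\delta}{\log(1/\tau) - H(p)} \log N_0
+ O\bigl(1 + \log\log N_0 + \log(1/\delta)\bigr).
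\]
In particular, it meets the bound \eqref{eq:original}.\footnote{As in
\cite{DTUW,DLU25}, the algorithm differs from the three-stage procedure of
\cite{EK}. Some change is needed for the factor $1-\delta$: the procedure as
printed has no step for giving up, and for large $N_0$, its first stage alone
makes at least $(\log N_0)/I$ queries.}
\end{theorem}

\begin{corollary} \label{cor:undirected}
If $G$ is connected and undirected, then for every $p \in (\half,1)$, the
guarantee of Theorem~\ref{thm:main} is attained with
$\frac{1-\delta}{1-H(p)} \log N_0$ as the leading term.
\end{corollary}

Let $T$ be the number of queries made by Algorithm~\ref{algo:count}. In the two
lemmas below, a subscript $n$ denotes the value of a quantity after $\min(T,n)$
rounds. The expected change in a round is always conditioned on the past and on
the query of that round.

\begin{lemma} \label{lem:queries}
$\E[T] \leq B(k)$.
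\end{lemma}

\begin{proof}
Consider
\[
X := \bigl(\log \mu(s^*) + a \cdot c(s^*)\bigr) - \log \mu(\Sigma).
\]
It starts at $-\log N_0$ and never exceeds $ak$. Fix a round with query $s$, and
note that weights never decrease.

\begin{itemize}
\item If $s \neq s^*$, then $c(s^*)$ is unchanged, and with probability at least
$p$, the weight $\mu(s^*)$ is multiplied by $\gamma$.
\item If $s = s^*$, then $c(s^*)$ increases by at least $2p-1$ in expectation.
\end{itemize}

In both cases, the term in parentheses increases by at least
$p \log \gamma = a(2p-1)$ in expectation. Whatever the response, at most a
$\beta$ fraction of the total weight is multiplied by $\gamma$, so
$\log \mu(\Sigma)$ increases by at most $\log(1+\beta(\gamma-1))$. By
\eqref{eq:rate}, $X$ increases by at least $I$ in expectation. Summing over the
first $n$ rounds gives
\[
I \cdot \E[\min(T,n)] \;\leq\; \E[X_n] - X_0 \;\leq\; ak + \log N_0.
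\]
Now let $n \to \infty$.
\end{proof}

\begin{lemma} \label{lem:error}
Algorithm~\ref{algo:count} returns a model other than $s^*$ with probability at
most $\gamma^{-k} \cdot \E[T]$.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of $\gamma^{c(s)}$ over all models $s \neq s^*$ queried so
far; thus $Z_0 = 0$. A query to $s^*$ does not change $Z$. A query to
$s \neq s^*$ is confirmed with probability at most $1-p$, so it multiplies
$\gamma^{c(s)}$ by an expected factor of at most
\[
(1-p)\gamma + p/\gamma = 1.
\]
Hence, the expected increase in $Z$ is at most $0$ if $s$ has been queried
before, and at most $\gamma^0 = 1$ if it has not. Summing over rounds,
$\E[Z_n] \leq \E[T]$. If a wrong model is returned within $n$ rounds, then
$Z_n \geq \gamma^k$. Apply Markov's inequality and let $n \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $B = B(k)$ and $r = 1 - \delta + \delta/B$. Since
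$B \geq \E[T] \geq 1$, the number $r$ is a probability. By the two lemmas and
the choice of $k$, Algorithm~\ref{algo:count} terminates almost surely, and errs
with probability at most $\gamma^{-k} B \leq \delta/B$. So
Algorithm~\ref{algo:main} succeeds with probability at least
$r - \delta/B = 1-\delta$, and its expected number of queries is at most
\[
rB \;=\; (1-\delta)B + \delta
\;\leq\; \frac{1-\delta}{I} \log N_0 + \frac{ak}{I} + 1.
\]
As $B(k) = O(k \log N_0)$ and $\gamma > 1$, the inequality
$\gamma^k \geq B(k)^2/\delta$ holds for some
$k = O(1 + \log\log N_0 + \log(1/\delta))$. This proves the stated bound. It
implies \eqref{eq:original} because $\log(1/\delta) \leq 1 + \log^2(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undirected}]
We repeat the median argument of \cite{EKS}. Let $d$ denote distance in $G$, and
choose $s$ to minimize $\sum_x \mu(x) d(s,x)$. Replacing $s$ with a neighbor
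$s'$ reduces the distance to each $x \in N(s,s')$ by $d(s,s')$, and increases
every other distance by at most $d(s,s')$. By minimality,
$\mu(N(s,s')) \leq \half \mu(\Sigma)$. So we can take $\beta = \half$, for which
$\tau = \half$ and $I = 1 - H(p) > 0$.
\end{proof}

\subsection{Computational Considerations}

Line~\ref{line:query} poses the same task as the corresponding step in
\cite{EK}. Up to a common factor, our weights are exactly their likelihoods for
the list of corrections received so far. Indeed, deleting the confirmed rounds
from a run of Algorithm~\ref{algo:count} leaves a possible sequence of
iterations of their multiplicative weights loop. Their rules for choosing
queries in ranking, clustering, and classification therefore apply unchanged. So
does their sampling procedure, when given the list of corrections. The only
additional state is one counter for each model that has been queried.

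A sampling procedure may occasionally return a model with
$\Phi_\mu(s) > \beta$. Suppose that this has conditional probability at most
$\eta < I/\log\gamma$ in each round. Since $\log \mu(\Sigma)$ never increases by
more than $\log \gamma$ in one round, the proof of Lemma~\ref{lem:queries} goes
through with $I - \eta \log \gamma$ in place of $I$. Lemma~\ref{lem:error} does
not depend on how the queries are chosen.

\section{Discussion and Conclusions} \label{sec:conclusions}

We proved the query bound of Emamjomeh-Zadeh and Kempe by using weights only to
choose queries, and counters only to decide when to stop. Because the stopping
rule does not look at the weights, the target never has to be compared with its
heaviest competitor. The argument is the same for directed and undirected
graphs, and for exact and approximate medians.

Our lower-order terms are stated for fixed $p$ and $\beta$. For $\beta = \half$,
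the bounds of \cite{DLU25} have a better dependence on $p$ as $p \to \half$, and
it would be interesting to recover this dependence with counters. Another
question concerns the $\log\log N_0$ term. It arises here because each of about
$\log N_0$ wrong proposals has a chance to reach the threshold, and we do not
know whether it is necessary in general graphs.

\end{document}
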